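# The cat's eye beneath a linear water wave, read off from two graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrnström and Villari showed that a small linear gravity wave on a current of constant negative vorticity has a cat's-eye phase portrait. We give a short proof. One change of variables turns all orbits into horizontal segments between two explicit graphs, and the portrait follows from the order of three critical values. The same argument covers zero and positive vorticity. One further identity gives their theorems on forward drift and closed particle paths.

## 1. Introduction

### The problem

Fix a depth $h>0$, a wave number $k>0$, a speed $c>0$ and a vorticity $\omega$, and put $f=kc$. The dispersion relation implies $c+h\omega\ne0$, and we use nothing else about it. The linear wave of amplitude $a>0$ has surface $y=h+a\cos(kx-ft)$ and bed $y=0$. Its particles obey

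$$
\dot x=-\omega y+A\cos(kx-ft)\cosh ky,\qquad \dot y=A\sin(kx-ft)\sinh ky,
$$

where $A=ak(c+h\omega)/\sinh kh$.

As in [EV], put $Y=ky$ and $X=kx-ft$, adding $\pi$ to $X$ if $A<0$. With $\varepsilon=k|A|$ the system becomes

$$
\dot X=\varepsilon\cos X\cosh Y-\omega Y-f,\qquad \dot Y=\varepsilon\sin X\sinh Y. \tag{1}
$$

We study it for $Y\ge0$, with $X$ taken modulo $2\pi$. The surface is $Y=kh\pm ka\cos X$, with the sign of $c+h\omega$. We have $\dot X=H_Y$ and $\dot Y=-H_X$, where

$$
H(X,Y)=\varepsilon\cos X\sinh Y+q(Y),\qquad q(Y)=-fY-\tfrac12\omega Y^2 .
$$

Hence $H$ is constant on orbits. Throughout, "small $a$" means that $h,k,c,\omega$ are held fixed.

### The main theorem

Call an orbit a *leftward wave* if it is the graph of an even $2\pi$-periodic function of $X$ and $\dot X<0$ on it. Define a *rightward wave* in the same way, with $\dot X>0$. By the sign of $\dot Y$, every wave other than the bed is strictly monotone on $[0,\pi]$. Its crest is at $X=0$ if it is leftward and at $X=\pi$ if it is rightward.

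The main theorem of [EV], in §4.2 there, is stated by reference to a figure. Written out in full, it is as follows.

**Theorem 1.** *Let $\omega<0$ and let $a$ be sufficiently small.*

**(a)** *There are exactly three equilibria: a saddle $P_0=(0,Y_0)$, a centre $P_1=(\pi,Y_1)$ and a saddle $P_2=(\pi,Y_2)$, with $0<Y_0<Y_1<Y_2$. In $0\le X\le\pi$, the isocline $\dot X=0$ consists of an increasing graph from $P_0$ to $P_1$ and a decreasing graph over $(\pi/2,\pi]$ from infinity to $P_2$. We have $\dot X<0$ exactly below the first graph and above the second.*

**(b)** *The bounded separatrices, together with their saddles, are the graphs of three continuous even periodic functions $0<\sigma_1\le\sigma_2<\sigma_3$. The first two meet only at $P_0$. They join $P_0$ to itself around the cylinder, leftwards and rightwards respectively. The third joins $P_2$ to itself rightwards. Moreover:*

- *the region $0\le Y<\sigma_1$ is filled by leftward waves;*
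- *the region $\sigma_1<Y<\sigma_2$, the cat's eye, is filled by $P_1$ and closed orbits around it;*
- *the region $\sigma_2<Y<\sigma_3$ is filled by rightward waves;*
- *the region $Y>\sigma_3$ is filled by unbounded orbits. Two are separatrices joining $P_2$ to infinity. The others come from infinity along $X=-\pi/2$ and return along $X=\pi/2$.*

**(c)** *If $c+h\omega>0$, the crest is at $X=0$ and the surface lies below $\sigma_1$. If $c+h\omega<0$, the crest is at $X=\pi$ and the surface lies strictly between $\sigma_2$ and $\sigma_3$. In the second case the fluid therefore contains, from the bottom up, a leftward internal wave, a vortex enclosed by the two critical layers $\sigma_1,\sigma_2$, and a rightward surface wave.*

### Previous work

The cat's-eye pattern goes back to Kelvin [K]. Constantin and Villari [CV] found the portrait of (1) and proved forward drift for $\omega=0$. Ehrnström and Villari [EV] treated $\omega\neq0$. Their proof of Theorem 1 has four ingredients:

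1. continuation of the isocline by the implicit function theorem;
2. the Morse lemma at the equilibria;
3. a slope estimate in an auxiliary rectangle, which produces a family of barrier orbits;
4. the tracking of each separatrix through the direction field, using those barriers.

Wahlén [W] obtained the cat's eye for small solutions of the nonlinear water-wave problem; see also [EEV, CSV]. Ehrnström [E] proved forward drift for a class of exact rotational waves. These results concern different velocity fields, and we neither use nor reprove them.

The closest work in method is by Matioc [M]. For irrotational waves in deep water, where there is a single equilibrium, she avoids the Morse lemma by solving the level-set equation for $X$ and finding the domain of the resulting arccosine. Formula (2) below is the analogue of hers. Ionescu-Kruse [I] reduced (1) to a quadrature in order to study explicit particle paths.

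### What is new

The contribution is the proof. We use $H$ as a coordinate, so that all orbits are straightened at once. Every global connection is then decided by a single chain of inequalities, (6) below. None of the four ingredients above is needed. We use only calculus and the basic facts about solutions of ordinary differential equations.

The proof also locates the surface among the separatrices, which [EV] asserts without a separate argument. Section 3 derives the other portrait and particle-path theorems of [EV]. It gives closed paths for every $\omega>0$, whereas [EV] assumes that $\omega$ is large.

## 2. Proof of Theorem 1

### Step 1. Orbits are horizontal chords

This step holds for every $\omega$. Define a top and a bottom function,

$$
T(Y)=H(0,Y)=q(Y)+\varepsilon\sinh Y,\qquad B(Y)=H(\pi,Y)=q(Y)-\varepsilon\sinh Y .
$$

The map $(X,Y)\mapsto(Y,E)$, with $E=H(X,Y)$, is a homeomorphism from $[0,\pi]\times(0,\infty)$ onto the region $\{Y>0,\ B(Y)\le E\le T(Y)\}$. Its inverse is given by

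$$
X=\arccos\frac{E-q(Y)}{\varepsilon\sinh Y}. \tag{2}
$$

A *chord* is a maximal horizontal segment in the open region $B<E<T$. In the strip $S=(0,\pi)\times(0,\infty)$ we have $\dot E=0$ and $\dot Y>0$. Hence **the orbits in $S$ are exactly the chords, traversed from left to right.**

An end of a chord on the graph of $T$ is a point of the line $X=0$, where the velocity is $(T'(Y),0)$. An end on the graph of $B$ is a point of $X=\pi$, where the velocity is $(B'(Y),0)$.

If this slope vanishes, the orbit tends to an equilibrium. Otherwise it crosses the line and continues as its own mirror image, because (1) is invariant under $(X,t)\mapsto(-X,-t)$. Along an infinite chord, (2) gives $X\to\pi/2$.

It remains to find the shapes of $T$ and $B$.

### Step 2. The two graphs

Let $\omega<0$. The parabola $q$ is convex, with its minimum at $Y_c=f/|\omega|$. Fix $M>kh$ with $q(M)>\max\{0,q(kh)\}$. For small $a$,

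$$
\varepsilon<f\qquad\text{and}\qquad B(M)>0. \tag{3}
$$

Put $G(Y)=(f+\omega Y)/(\varepsilon\cosh Y)$. Then

$$
\dot X=\varepsilon\cosh Y\,(\cos X-G),\qquad \varepsilon\cosh Y\;G'=\omega-(f+\omega Y)\tanh Y. \tag{4}
$$

The last expression is negative on $[0,Y_c]$ and increases strictly to $+\infty$ beyond $Y_c$. So $G$ falls from $G(0)=f/\varepsilon>1$ to a minimum, and then rises towards $0$. By (3), $B'=-\varepsilon\cosh Y\,(1+G)$ is positive somewhere, so this minimum is below $-1$.

Therefore $G=1$ at exactly one point $Y_0$, and $G=-1$ at exactly two points $Y_1,Y_2$, with $Y_0<Y_1<Y_2$. The isocline is $X=\arccos G(Y)$ for $Y\in[Y_0,Y_1]\cup[Y_2,\infty)$. Its shape and the sign of $\dot X$ are thus as stated in (a).

The bed is a leftward wave, since $\varepsilon<f$. Off the bed, $\dot Y=0$ forces $\sin X=0$, so the equilibria are $P_0,P_1,P_2$. Their eigenvalues satisfy

$$
\lambda^2=-\varepsilon^2\cos X\,\sinh Y\cosh Y\;G'(Y).
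$$

This is positive at $P_0$ and $P_2$, which are therefore saddles. Step 3 will show that $P_1$ is a centre.

Put $E_i=H(P_i)$. Taking $X=0$ and $X=\pi$ in (4) shows that, as $Y$ increases,

$$
T:\ 0\searrow E_0\nearrow+\infty,\qquad\qquad B:\ 0\searrow E_1\nearrow E_2\searrow-\infty . \tag{5}
$$

We have $B(Y_1)<B(Y_0)<T(Y_0)$, and $B$ is positive somewhere. Hence

$$
E_1<E_0<0<E_2. \tag{6}
$$

### Step 3. Reading off the chords

No chord starts at the corner $(Y,E)=(0,0)$, since $T'(0)<0$. So a chord starts on $B$ over $(0,Y_1)$, on $T$ over $[Y_0,\infty)$, or on $B$ over $[Y_2,\infty)$. By (5), (6) and $B<T$, the complete list is as follows.

| | Level | Left end | Right end | Orbit, after reflection |
|---|---|---|---|---|
| 1 | $E_0<E<0$ | first fall of $B$ | fall of $T$ | leftward wave |
| 2 | $E=E_0$ | first fall of $B$ | $P_0$ | $\sigma_1$ |
| 3 | $E_1<E<E_0$ | first fall of $B$ | rise of $B$ | closed orbit around $P_1$ |
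| 4 | $E=E_0$ | $P_0$ | rise of $B$ | $\sigma_2$ |
| 5 | $E_0<E<E_2$ | rise of $T$ | rise of $B$ | rightward wave |
| 6 | $E=E_2$ | rise of $T$ | $P_2$ | $\sigma_3$ |
| 7 | $E>E_2$ | rise of $T$ | $\infty$ | unbounded, crossing $X=0$ |
| 8 | $E=E_2$ | $P_2$ | $\infty$ | two unbounded separatrices |
| 9 | $E<E_2$ | second fall of $B$ | $\infty$ | unbounded, crossing $X=\pi$ |

The last column follows from Step 1, once we check that rows 1, 2, 4, 5 and 6 are graphs over $X$. Along either branch of the isocline we have $dH=H_X\,dX$, and $H_X<0$ in $S$. So within $S$ the lower branch has $H<E_0$ and the upper branch has $H>E_2$. The five rows have $E_0\le E\le E_2$, so $\dot X\neq0$ along their chords, as required.

Chords 2 and 4 lie on opposite sides of $Y_0$, so $\sigma_1<Y_0<\sigma_2$ away from $P_0$. Orbits cannot cross, so the left ends give the remaining order. Rows 1–3 start successively higher on $X=\pi$, below $Y_1<\sigma_2(\pi)$. Rows 4–6 start successively higher on $X=0$. Rows 7–9 are unbounded and so lie above $\sigma_3$. This proves (a) and (b).

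### Step 4. The surface

The position of the crest is clear from $Y=kh\pm ka\cos X$. Since $q'(kh)=-k(c+h\omega)\ne0$, we have $q(Y_c)<q(kh)<q(M)$.

As $a\to0$, we have $H\to q(kh)$ and $\dot X\to-k(c+h\omega)$ uniformly on the surface. For small $a$, every surface point therefore satisfies $Y<M$ and

$$
E_0\le T(Y_c)<H<B(M)\le E_2 .
$$

Its orbit is bounded, because it cannot reach the line $Y=M$, where $H\ge B(M)$. By the table, a bounded orbit with $E_0<H<E_2$ is a wave. The sign of $\dot X$ shows that this wave is leftward if $c+h\omega>0$ and rightward if $c+h\omega<0$. This proves (c). ∎

**Remark.** Parts (a) and (b) used only that $\varepsilon<f$ and that $B$ is positive somewhere. For $L=4f/|\omega|$ we have $q(L)=fL$. So the explicit condition $\varepsilon\sinh L<fL$ suffices for both parts.

## 3. The companion theorems

### Zero and positive vorticity

The next result is the portrait of [CV] and [EV, §4.1].

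**Theorem 2.** *Let $\omega\ge0$ and $\varepsilon<f$. The only equilibrium is a saddle $P_0=(0,Y_0)$. It is joined to itself by a leftward separatrix $Y=\sigma_1(X)$. The orbits below $\sigma_1$ are leftward waves. Those above it are unbounded, and two of them are separatrices of $P_0$. For small $a$ the surface lies below $\sigma_1$.*

*Proof.* Now $G>0$, and the last expression in (4) is strictly decreasing. So $G$ starts above $1$ and, after a possible initial rise, falls to $0$. It equals $1$ at a single point $Y_0$, where $G'<0$. This gives the saddle.

The function $T$ behaves as in (5), while $B$ falls from $0$ to $-\infty$. The finite chords are therefore rows 1 and 2. They lie in $Y<Y_0$, where $G>1$ and hence $\dot X<0$. All other chords are infinite, and exactly one starts at $P_0$.

As $a\to0$, we have $Y_0\to\infty$ and $E_0=\min T\to-\infty$, while $Y$ and $H$ stay bounded on the surface. So for small $a$, surface points have $Y<Y_0$ and $H>E_0$, which places them in row 1. ∎

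### Particle paths

A *fluid particle* is a solution $(x(t),y(t))$ that starts on or below the surface. It *drifts forward* if its mean velocity $\lim_{t\to\infty}x(t)/t$ is positive. For small $a$, Theorems 1 and 2 show that every fluid particle has bounded height. The next result contains the two theorems of [EV, §5].

**Theorem 3.** *Let $a$ be sufficiently small.*

**(i)** *If $\omega\le0$, every particle of bounded height drifts forward. For $\omega<0$, the mean velocity in the cat's eye is $c$, and on rightward waves $\dot x>c$ at all times.*

**(ii)** *If $\omega>0$, particles on and near the bed drift forward, while some fluid particles have $\dot x<0$ at all times. Between them lies a streamline whose particles all have closed paths.*

*Proof.* Regard $X$ as real-valued, so that $kx=X+ft+\text{const}$. At equilibria, on closed orbits around $P_1$ and on bounded separatrices, $X$ is bounded and the mean velocity is $c$. On a rightward wave, $\dot x$ is periodic and exceeds $c$.

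It remains to treat a leftward wave. Let $\tau$ be the time in which $X$ decreases by $2\pi$, and put $d=x(\tau)-x(0)$. The mean velocity is $d/\tau$, and the path is closed exactly when $d=0$.

Put $\phi=\varepsilon\sin X\cosh Y$ and $w=\phi_X=\varepsilon\cos X\cosh Y$. Then $k\dot x=w-\omega Y$, $\dot X=w-\omega Y-f$ and $\dot Y=\phi_Y$. Hence

$$
\frac{d}{dt}\,(fkx+\phi)=w^2+\dot Y^2-\omega Y(f+w).
$$

Since $\phi$ returns to its initial value at time $\tau$,

$$
fk\,d=\int_0^\tau\Big(w^2+\dot Y^2-\omega Y(f+w)\Big)\,dt. \tag{7}
$$

For $\omega=0$ this is the known relation between drift and kinetic energy; see for example [BBVLP].

(i) A leftward wave lies in $Y<Y_0$, where $G>1$. If $\omega\le0$, this gives $|w|\le\varepsilon\cosh Y<f+\omega Y\le f$. The integrand in (7) is then at least $w^2$, so $d>0$.

(ii) By Theorem 2, the orbit through $(0,s)$ is a leftward wave for $0\le s\le kh/2$. Its drift $d(s)$ is continuous in $s$, by continuous dependence on initial data and because $\dot X\neq0$. On the bed, (7) gives $d(0)>0$, so $d(s)>0$ for small $s$.

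The function $q$ is strictly decreasing, and $H\to q$ uniformly on $0\le Y\le kh$ as $a\to0$. For small $a$, conservation of $H$ therefore confines the orbit through $(0,kh/2)$ to the band $kh/4<Y<3kh/4$, which lies below the surface. In this band,

$$
k\dot x\le\varepsilon\cosh kh-\omega kh/4<0
$$

for small $a$. Thus $d(kh/2)<0$, and $d(s)=0$ for some $s\in(0,kh/2)$. ∎

**Remark.** For $\omega>0$, [EV] speaks of particles "moving constantly forward". Within the fluid this must mean a positive drift in each period, as in (ii), because $\dot x<0$ whenever $X=\pi$. The solution resting at $P_0$ does have $\dot x\equiv c$, but for small $a$ it lies above the surface.
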